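\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\U}{\boldsymbol{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Critical points without a parametrix]{Counting critical points of random band-limited functions without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_L$ be the span of the Laplace eigenfunctions with eigenvalue at most $L$ on a closed $m$-dimensional Riemann manifold. Nicolaescu proved that the mean number of critical points of a standard Gaussian element of $\U_L$ is asymptotic to $C(m)\dim\U_L$, and that $\log C(m)\sim\frac m2\log m$. We give a short proof of both statements, including the value of $C(m)$ and the uniform convergence of the density of critical points. The spectral asymptotics are derived from the basic elliptic estimate by a compactness argument. No wave kernel, heat kernel, Tauberian theorem or eigenvalue density of random matrices is used.
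\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemann manifold without boundary, of dimension $m\geq1$, with volume density $dV_g$ and Laplacian $\Delta_g\geq0$. Choose an orthonormal basis $(\Psi_k)$ of $L^2(M,g)$ made of real eigenfunctions, $\Delta_g\Psi_k=\lambda_k\Psi_k$. For $L>0$ put
\[
\U_L:=\operatorname{span}\{\Psi_k;\ \lambda_k\leq L\},\qquad
\cE_L(p,q):=\sum_{\lambda_k\leq L}\Psi_k(p)\Psi_k(q).
\]
The kernel $\cE_L$ is called the \emph{spectral function}. Let $\cN_L$ be the number of critical points of $\sum_{\lambda_k\leq L}t_k\Psi_k$, where the $t_k$ are independent standard normal variables. Our subject is the following theorem of L.~I.~Nicolaescu \cite[Thm.~1.1]{N1}.

\begin{theorem}\label{th:1}
There is a constant $C(m)>0$, determined by the dimension alone, such that
\begin{equation}\label{eq:main}
\E(\cN_L)\sim C(m)\dim\U_L\quad\text{as }L\to\infty.
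\end{equation}
\end{theorem}

To describe the constant, let $X$ be the centered Gaussian symmetric $m\times m$ matrix with
\begin{equation}\label{eq:X}
\E(X_{ij}X_{k\ell})=\delta_{ij}\delta_{k\ell}+\delta_{ik}\delta_{j\ell}+\delta_{i\ell}\delta_{jk}.
\end{equation}
Then\footnote{The arXiv text of \cite{N1} displays this formula with $4\pi$ in place of the numerator $2$, because the factor $(2\pi)^{-m/2}$ of the Kac--Rice formula is dropped in the last step of the computation. The prefactor in \eqref{eq:C} agrees with the one in \cite[\S2.2]{N2}. It also gives $C(1)=\sqrt{3/5}$, the value quoted in \cite{N1} for the circle.}
\begin{equation}\label{eq:C}
C(m)=\Bigl(\frac{2}{m+4}\Bigr)^{\frac m2}\,\Gamma\Bigl(1+\frac m2\Bigr)\,I_m,\qquad I_m:=\E|\det X|.
\end{equation}
Its growth is the content of \cite[Thm.~1.2]{N1}, which we prove with explicit bounds.

\begin{theorem}\label{th:2}
For every $m\geq1$ we have $(m/e)^{m/2}\leq I_m\leq(9m)^{m/2}$. Consequently
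\[
\log C(m)\sim\log I_m\sim\frac m2\log m\quad\text{as }m\to\infty.
\]
\end{theorem}

We also recover the local form of Theorem \ref{th:1} given in \cite{N1}. For large $L$ the mean number of critical points in a Borel set $A\subset M$ equals $\int_A\rho_L\,dV_g$, with $\rho_L$ continuous, and
\begin{equation}\label{eq:local}
\lim_{L\to\infty}L^{-\frac m2}\rho_L(p)=\frac{\omega_m}{(2\pi)^m}\,C(m)\quad\text{uniformly in }p\in M.
\end{equation}
Here $\omega_m$ is the volume of the Euclidean unit ball.

The argument of \cite{N1} has three parts: a Kac--Rice formula for $\rho_L$, the asymptotics of the derivatives of $\cE_L$ on the diagonal, and an estimate of $I_m$. We keep this plan, shorten the first part and replace the other two.

The deepest part is the second. In \cite{N1,N2} it is quoted from B.~Xu's extension \cite{Xu} of L.~H\"ormander's theorem \cite{H}, which rests on a Fourier integral parametrix for the wave group and a Tauberian argument. The related work of D.~Gayet and J.-Y.~Welschinger \cite{GW} also builds on \cite{H}. Only the leading term is needed, and the classical route to it goes through the heat parametrix \cite{MP} and again a Tauberian theorem. We obtain the leading term directly (Proposition \ref{prop:K}). After the metric is multiplied by $L$, the powers of the Laplacian are contractions on $\U_L$, and the powers of its inverse are contractions on $\U_L^\perp$. Both properties pass to weak limits on $\R^m$. There they force the limiting operator to be the projection onto the frequencies $|\xi|\leq1$.

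The scheme of rescaling a kernel, extracting a limit and identifying it is borrowed from the study of Bergman kernels; see R.~Berman \cite{Be} and especially Y.-L.~Chiang \cite{Ch}. K.~Gr\"ochenig and A.~Klotz \cite{GK} use elliptic regularity to take limits of spectral kernels on $\R^m$, under translations instead of dilations. Our identification of the limit is an elementary substitute for the theorems on strong resolvent convergence \cite[\S VIII.7]{RS}. It uses the known fact that the growth of the norms of iterated derivatives detects the support of the Fourier transform; see \cite{Ba} and \cite[\S2.2]{GK}.

For the third part, \cite{N1} follows Y.~V.~Fyodorov \cite{Fy} in expressing $I_m$ through the one-point function of the Gaussian orthogonal ensemble, and then refines the semicircle law by means of the Plancherel--Rotach asymptotics. We use Hadamard's inequality for the upper bound. For the lower bound we test the mean characteristic polynomial against one oscillating exponential. That this polynomial is a Hermite polynomial is classical; see \cite[\S11.6]{AT}.

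The methods of \cite{N1} give more than the two theorems assert, namely a remainder in the spectral asymptotics and finer information on $I_m$. Our argument does not give these refinements.

Section \ref{s:KR} proves the Kac--Rice formula. Section \ref{s:1} proves \eqref{eq:main}, \eqref{eq:C} and \eqref{eq:local}. Section \ref{s:2} proves Theorem \ref{th:2}.

\section*{Notations and background}

We write $\|-\|$ for the norm of $L^2(M,g)$, $H^j$ for the $L^2$ Sobolev spaces, and $B_R\subset\R^m$ for the open ball of radius $R$ about $0$. The Fourier transform $f\mapsto\hat f$ is normalized to be unitary. We set
\[
s_m:=\frac{\omega_m}{(2\pi)^m}=\frac{1}{(4\pi)^{m/2}\,\Gamma(1+\frac m2)}.
\]
Beyond elementary analysis and probability, we use three textbook results.

\begin{enumerate}
\item \emph{The area formula} \cite[3.2.3, 3.2.5]{Fe}. Let $\Phi$ be a smooth map from an open subset of $\R^N$ to $\R^N$, let $A$ be a Borel subset of its domain, and let $F\geq0$ be a Borel function. Then $v\mapsto\#(A\cap\Phi^{-1}(v))$ is Lebesgue measurable, and
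\[
\int_{\R^N}F(v)\,\#\bigl(A\cap\Phi^{-1}(v)\bigr)\,dv=\int_A(F\circ\Phi)\,|\det D\Phi|.
\]
\item \emph{The elliptic estimate} \cite[Thm.~III.5.2]{LM}, for the fixed metric $g$. For $j\geq0$ and $v\in C^\infty(M)$,
\[
\|v\|_{H^{j+2}(M)}\leq C_j\bigl(\|\Delta_gv\|_{H^j(M)}+\|v\|_{H^j(M)}\bigr).
\]
\item \emph{Sobolev's inequality}. If $j>m/2$, then $\sup_{B_R}|v|\leq C_{j,R}\|v\|_{H^j(B_R)}$ for smooth $v$.
\end{enumerate}

\section{The Kac--Rice density}\label{s:KR}

\subsection{The setting}
Let $\U\subset C^\infty(M)$ be a space of finite dimension $N$ with an arbitrary inner product $(-,-)$, and let $u$ be a standard Gaussian vector in $\U$. Denote by $\cN(u,A)$ the number of critical points of $u$ in a set $A\subset M$.

In a chart with coordinates $x$, define vectors $a_i(x)$ and $b_{ij}(x)=\pa_ia_j(x)$ in $\U$ by
\[
(a_i(x),v)=\pa_iv(x),\qquad(b_{ij}(x),v)=\pa_i\pa_jv(x),\qquad v\in\U.
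\]
Let $(\psi_k)$ be an orthonormal basis of $\U$ and put $K(x,y)=\sum_k\psi_k(x)\psi_k(y)$. Then $a_i(x)=\sum_k\pa_i\psi_k(x)\psi_k$. Hence, with the derivatives of $K$ evaluated at $(x,x)$,
\begin{equation}\label{eq:gram}
\begin{gathered}
(a_i,a_j)=\pa_{x_i}\pa_{y_j}K,\qquad(b_{ij},a_k)=\pa_{x_i}\pa_{x_j}\pa_{y_k}K,\\
(b_{ij},b_{k\ell})=\pa_{x_i}\pa_{x_j}\pa_{y_k}\pa_{y_\ell}K.
\end{gathered}
\end{equation}
Let $S(x)$ be the Gram matrix of $a_1(x),\dots,a_m(x)$. We call $\U$ \emph{ample} if $S(x)$ is everywhere invertible, that is, if $v\mapsto dv(p)$ maps $\U$ onto $T_p^*M$ for every $p$.

The functions with a critical point at $x$ form the subspace $\U_x^0=\{a_1(x),\dots,a_m(x)\}^\perp$. We denote by $b_{ij}^0(x)$ the orthogonal projection of $b_{ij}(x)$ onto $\U^0_x$.

\subsection{The integral formula}
The next statement is the Kac--Rice formula \cite[Ch.~11]{AT} in finite dimensions. As in \cite{N1}, the proof is the Jacobian computation of Chern and Lashof \cite{CL}. Parametrizing the spaces $\U_x^0$ isometrically keeps it short.

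\begin{proposition}\label{prop:KR}
If $\U$ is ample, there is a unique continuous function $\rho$ on $M$ such that $\E\,\cN(u,A)=\int_A\rho\,dV_g$ for all Borel sets $A$. In any chart,
\begin{equation}\label{eq:KR}
\rho\,dV_g=\frac{\E\,\bigl|\det\bigl[(b_{ij}^0(x),u)\bigr]\bigr|}{(2\pi)^{m/2}\sqrt{\det S(x)}}\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Let $O$ be an open subset of a chart on which the spaces $\U_x^0$ have a smooth orthonormal frame $e_1(x),\dots,e_{N-m}(x)$. Define
\[
\Phi:O\times\R^{N-m}\to\U,\qquad\Phi(x,t)=\sum_kt_ke_k(x).
\]
For $A\subset O$, each $v\in\U$ has exactly $\cN(v,A)$ preimages in $A\times\R^{N-m}$.

The vectors $\pa_{t_k}\Phi$ form an orthonormal basis of $\U^0_x$. So $|\det D\Phi|$ is the volume of the parallelepiped spanned by the projections of the vectors $\pa_{x_i}\Phi$ onto the span of the $a_j$. Differentiating $(\Phi,a_j)=0$ gives $(\pa_{x_i}\Phi,a_j)=-(\Phi,b_{ij})$. Therefore
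\[
|\det D\Phi|=\frac{|\det[(\pa_{x_i}\Phi,a_j)]|}{\sqrt{\det S}}=\frac{|\det[(b_{ij},\Phi)]|}{\sqrt{\det S}}.
\]
Apply the area formula with $F$ the standard Gaussian density of $\U$. Since $|\Phi(x,t)|=|t|$, we get for every Borel set $A\subset O$
\[
\E\,\cN(u,A)=\int_A\frac{1}{(2\pi)^{m/2}\sqrt{\det S}}\left(\int_{\R^{N-m}}|\det[(b_{ij},\Phi)]|\,\frac{e^{-|t|^2/2}\,dt}{(2\pi)^{(N-m)/2}}\right)dx.
\]
For standard Gaussian $t$, the vector $\Phi(x,t)$ has the law of the projection of $u$ onto $\U_x^0$. Thus the inner integral is the numerator in \eqref{eq:KR}, and it is continuous in $x$. On overlaps these continuous densities represent the same measure $A\mapsto\E\,\cN(u,A)$, so they agree and define $\rho$ on $M$.
\end{proof}

All critical points are counted here, degenerate or not, so $\cN(u,M)$ is almost surely finite. Note also that \emph{$\rho$ is unchanged if the inner product is multiplied by a positive constant}, since this only multiplies $u$ by a constant.

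\section{The proof of Theorem \ref{th:1}}\label{s:1}

\subsection{The scaling limit of the spectral function}
Fix arbitrary sequences $1\leq L_n\to\infty$ and $p_n\in M$, and identify $T_{p_n}M$ with $\R^m$ by an orthonormal frame. Fix $r>0$ smaller than the injectivity radius. We regard the ball $D_n:=B_{r\sqrt{L_n}}$ as a subset of $M$ through the chart
\begin{equation}\label{eq:chart}
x\mapsto\exp_{p_n}\bigl(x/\sqrt{L_n}\,\bigr).
\end{equation}
For large $n$, a given $f\in C_c^\infty(\R^m)$ is then also a smooth function on $M$, equal to zero outside $D_n$.

The metric $g_n:=L_ng$ has Laplacian $\Delta_n=L_n^{-1}\Delta_g$. We denote its $L^2$ product by $(-,-)_n$, so that $\|v\|_n=L_n^{m/4}\|v\|$. Let $P_n$ be the orthogonal projection onto $\U_{L_n}$. Its kernel with respect to $dV_{g_n}$ is
\[
K_n:=L_n^{-m/2}\,\cE_{L_n}.
\]

The orthonormal frame bundle of $M$ is compact, so the normal charts of radius $r$ have uniformly bounded derivatives of each order. In the chart \eqref{eq:chart} the coefficients of $g_n$ are $g_{ij}(x/\sqrt{L_n})$, where $g_{ij}$ are the coefficients of $g$ in normal coordinates at $p_n$. Hence they converge to $\delta_{ij}$ in $C^\infty_{\rm loc}(\R^m)$. Write $dV_{g_n}=\theta_n\,dx$, and use the subscript $\infty$ for the Laplacian, $L^2$ product and $L^2$ norm of Euclidean space. Then
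\begin{equation}\label{eq:flat}
\theta_n\to1\ \text{ locally uniformly},\qquad\Delta_n^jh\to\Delta_\infty^jh\ \text{ uniformly},
\end{equation}
for all $j\geq0$ and $h\in C_c^\infty(\R^m)$. The functions $\Delta_n^jh$ vanish outside the support of $h$.

\begin{proposition}\label{prop:K}
In the charts \eqref{eq:chart}, the kernels $K_n$ converge in $C^\infty_{\rm loc}(\R^m\times\R^m)$ to
\[
K_\infty(x,y):=\frac1{(2\pi)^m}\int_{B_1}e^{\ii\xi\cdot(x-y)}\,d\xi.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Compactness.} For $L\geq1$ and $v\in\U_L$ we have
\[
\|v\|_{H^j(M)}\leq C'_j\,L^{j/2}\|v\|,\qquad j\geq0.
\]
This is trivial for $j=0$, and for $j=1$ it follows from $\|dv\|^2=\int_Mv\,\Delta_gv\,dV_g\leq L\|v\|^2$. The elliptic estimate carries it from $j$ to $j+2$, because $\Delta_gv\in\U_L$ and $\|\Delta_gv\|\leq L\|v\|$.

Fix $R$ and a multi-index $\alpha$, and take $n$ so large that $B_R\subset D_n$. For $v\in\U_{L_n}$, a change of scale gives, in the chart \eqref{eq:chart},
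\[
\|\pa^\alpha v\|_{L^2(B_R,dx)}\leq C\,L_n^{\frac m4-\frac{|\alpha|}2}\|v\|_{H^{|\alpha|}(M)}\leq C'\|v\|_n,
\]
with constants independent of $n$. This holds for every $\alpha$, so Sobolev's inequality yields
\[
|\pa^\alpha v(x)|\leq C_{\alpha,R}\|v\|_n,\qquad x\in B_R,\ v\in\U_{L_n}.
\]
Equivalently, $\sum_k|\pa^\alpha\psi_k(x)|^2\leq C_{\alpha,R}^2$ for a $(-,-)_n$-orthonormal basis $(\psi_k)$ of $\U_{L_n}$. Since $K_n(x,y)=\sum_k\psi_k(x)\psi_k(y)$, the Cauchy--Schwarz inequality gives
\[
|\pa_x^\alpha\pa_y^\beta K_n|\leq C_{\alpha,R}\,C_{\beta,R}\quad\text{on }B_R\times B_R.
\]
By the Arzel\`a--Ascoli theorem, every subsequence of $(K_n)$ has a further subsequence converging in $C^\infty_{\rm loc}$. It therefore suffices to assume that $K_n\to K$ in $C^\infty_{\rm loc}$ and to prove that $K=K_\infty$.

\smallskip
\emph{Step 2. Identification of the limit.} Fix a real $f\in C_c^\infty(\R^m)$ and put $c:=\|f\|_{L^2(\R^m)}=\lim\|f\|_n$. The functions $P_nf$ converge locally uniformly to
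\[
w:=\int_{\R^m}K(\cdot,y)f(y)\,dy,
\]
and $w\in L^2(\R^m)$ by Fatou's lemma.

Fix $k\geq1$. The eigenvalues of $\Delta_n$ lie in $[0,1]$ on $\U_{L_n}$ and in $(1,\infty)$ on $\U_{L_n}^\perp$. Hence
\[
v_n^+:=\Delta_n^kP_nf\qquad\text{and}\qquad v_n^-:=\Delta_n^{-k}(f-P_nf)\in\U_{L_n}^\perp
\]
satisfy $\|v_n^\pm\|_n\leq\|f\|_n$. For $h\in C_c^\infty(\R^m)$ and large $n$, the symmetry of $\Delta_n$ gives
\begin{equation}\label{eq:sym}
(v_n^+,h)_n=(P_nf,\Delta_n^kh)_n,\qquad(v_n^-,\Delta_n^kh)_n=(f-P_nf,h)_n.
\end{equation}
The functions $\theta_n^{1/2}v_n^\pm$ on $D_n$, extended by zero to $\R^m$, have $L^2$ norm at most $\|f\|_n$. Along a subsequence they converge weakly in $L^2(\R^m)$ to functions $v^\pm$ of norm at most $c$. By \eqref{eq:flat} we may pass to the limit in \eqref{eq:sym}:
\[
(v^+,h)_\infty=(w,\Delta_\infty^kh)_\infty,\qquad(v^-,\Delta_\infty^kh)_\infty=(f-w,h)_\infty.
\]
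Thus $v^+=\Delta_\infty^kw$ and $\Delta_\infty^kv^-=f-w$ as tempered distributions. By Plancherel's theorem,
\[
\int_{\R^m}|\xi|^{4k}\,|\hat w|^2\,d\xi\leq c^2,\qquad\int_{\R^m}|\xi|^{-4k}\,|\hat f-\hat w|^2\,d\xi\leq c^2.
\]
Neither $w$ nor $c$ depends on $k$, so we can let $k\to\infty$. The first inequality forces $\hat w=0$ almost everywhere on $\{|\xi|>1\}$. The second forces $\hat w=\hat f$ almost everywhere on $\{|\xi|<1\}$. Hence $w=\int K_\infty(\cdot,y)f(y)\,dy$. Since $f$ was arbitrary, $K=K_\infty$.
\end{proof}

\subsection{The limit of the density of critical points}
The odd moments of the unit ball vanish. Its second and fourth moments are
\[
\int_{B_1}\xi_i\xi_j\,\frac{d\xi}{(2\pi)^m}=d_m\delta_{ij},\qquad
\int_{B_1}\xi_i\xi_j\xi_k\xi_\ell\,\frac{d\xi}{(2\pi)^m}=h_m\,\E(X_{ij}X_{k\ell}),
\]
where
\[
d_m=\frac{s_m}{m+2},\qquad h_m=\frac{s_m}{(m+2)(m+4)}.
\]
Indeed, polar coordinates show that they are proportional to the corresponding moments of a standard Gaussian vector. The constants follow by taking traces, since $|\xi|^2$ and $|\xi|^4$ have averages $\frac m{m+2}$ and $\frac m{m+4}$ over $B_1$.

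Form the vectors $a_i$, $b_{ij}$ of Section \ref{s:KR} for the space $\U_{L_n}$ with the product $(-,-)_n$, at the origin of the chart \eqref{eq:chart}. By \eqref{eq:gram} and Proposition \ref{prop:K},
\begin{equation}\label{eq:lim}
\begin{gathered}
K_n(0,0)\to s_m,\qquad(a_i,a_j)_n\to d_m\delta_{ij},\\
(b_{ij},a_k)_n\to0,\qquad(b_{ij},b_{k\ell})_n\to h_m\,\E(X_{ij}X_{k\ell}).
\end{gathered}
\end{equation}
Recall that the sequences $L_n$ and $p_n$ are arbitrary. The first limit therefore says that $L^{-m/2}\cE_L(p,p)\to s_m$ uniformly in $p$, and so
\begin{equation}\label{eq:weyl}
\dim\U_L=\int_M\cE_L(p,p)\,dV_g(p)\sim s_m\operatorname{vol}(M)\,L^{m/2}.
\end{equation}
Likewise, the second limit shows that $\U_L$ is ample for all large $L$. Proposition \ref{prop:KR} then provides the density $\rho_L$, and by the remark following its proof we may compute $\rho_{L_n}$ using $(-,-)_n$.

By the second and third limits, the projection of $b_{ij}$ onto the span of the $a_k$ tends to zero in norm. Hence the centered Gaussian matrix $H_n:=[(b_{ij}^0,u)_n]$ has covariances
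\[
(b_{ij}^0,b_{k\ell}^0)_n\to h_m\,\E(X_{ij}X_{k\ell}).
\]
A centered Gaussian vector with covariance $\Sigma$ has the law of $\Sigma^{1/2}Z$, with $Z$ standard, and $\Sigma^{1/2}$ is continuous in $\Sigma\geq0$. Dominated convergence thus gives $\E|\det H_n|\to h_m^{m/2}I_m$.

At the origin of the chart \eqref{eq:chart} we have $dV_g=L_n^{-m/2}dx$. So \eqref{eq:KR} yields
\[
L_n^{-m/2}\rho_{L_n}(p_n)\longrightarrow\Bigl(\frac{h_m}{2\pi d_m}\Bigr)^{\frac m2}I_m=\frac{I_m}{(2\pi(m+4))^{m/2}}=s_m\,C(m),
\]
with $C(m)$ as in \eqref{eq:C}. This holds for all sequences $L_n$ and $p_n$, which proves \eqref{eq:local}. The constant is positive because $X$ is almost surely invertible. Integrating \eqref{eq:local} over $M$ and dividing by \eqref{eq:weyl} gives \eqref{eq:main}.\qed

\section{The proof of Theorem \ref{th:2}}\label{s:2}

Let $G$ be a symmetric matrix whose entries $G_{ij}$, $i\leq j$, are independent centered normal variables, with variance $2$ on the diagonal and $1$ off it. Let $\eta$ be an independent standard normal variable, and let $\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$ be its density. The matrix $G+\eta\one_m$ has the covariances \eqref{eq:X}, so we may take $X=G+\eta\one_m$.

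\subsection{The lower bound}
For $x\in\R$, expand $\det(G+x\one_m)$ as a sum over permutations. If a permutation has a cycle of length at least $3$, then some off-diagonal variable occurs exactly once in its term, and the term has mean zero. A product of $k$ disjoint transpositions contributes $(-1)^kx^{m-2k}$ to the mean. Hence
\[
\E\det(G+x\one_m)=\sum_{0\leq k\leq m/2}\frac{(-1)^k\,m!}{2^k\,k!\,(m-2k)!}\,x^{m-2k}=(-1)^m\frac{\varphi^{(m)}(x)}{\varphi(x)}.
\]
The last equality comes from comparing the coefficients of $t^m$ in $e^{xt}e^{-t^2/2}=\varphi(x-t)/\varphi(x)$. Conditioning on $\eta$, we obtain for every $t>0$
\[
\begin{split}
I_m&=\int_\R\E|\det(G+x\one_m)|\,\varphi(x)\,dx\geq\int_\R|\varphi^{(m)}(x)|\,dx\\
&\geq\Bigl|\int_\R\varphi^{(m)}(x)\,e^{\ii tx}\,dx\Bigr|=t^me^{-t^2/2}.
\end{split}
\]
The choice $t=\sqrt m$ gives $I_m\geq(m/e)^{m/2}$.

\subsection{The upper bound}
Let $X_1,\dots,X_m$ be the rows of $X$. Hadamard's inequality and the arithmetic-geometric mean inequality give
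\[
|\det X|\leq\prod_i|X_i|\leq\frac1m\sum_i|X_i|^m.
\]
Within one row the entries are independent and have variance at most $3$. So, for $Z$ standard Gaussian in $\R^m$,
\[
I_m^2\leq3^m\bigl(\E|Z|^m\bigr)^2\leq3^m\,\E|Z|^{2m}=3^m\,m(m+2)\cdots(3m-2)\leq(9m)^m.
\]

The two bounds show that $\log I_m=\frac m2\log m+O(m)$. By Stirling's formula, the factor multiplying $I_m$ in \eqref{eq:C} has logarithm $O(m)$. Hence $\log C(m)=\frac m2\log m+O(m)$ as well.\qed

\end{document}
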